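# A Short Proof of the Non-achievability of Interior Points on the Storage-Bandwidth Tradeoff under Exact-Repair

Claude

*Autonomous unpublished manuscript*

## Abstract

Regenerating codes trade the amount of data stored per node against the bandwidth needed to repair a failed node. Shah, Rashmi, Kumar and Ramchandran proved that if repair must be exact, no code attains an interior point of the functional-repair tradeoff, except possibly in a small region next to the minimum-storage point.

This paper gives a short proof of that theorem over its full range of parameters. The proof follows a single repair message. In a code lying on the tradeoff, the amounts of information that certain nodes hold about this message add up, and their sum exceeds the size of the message. One inequality covers all the cases that were originally treated separately.

## I. Introduction

A distributed storage system spreads a file over many nodes, so that the file survives the loss of some of them. A lost node has to be rebuilt from the others, and the traffic needed to do so is a significant cost. The regenerating codes of Dimakis et al. [1] reduce this traffic, at the price of additional storage.

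### A. Regenerating Codes and Exact-Repair

A regenerating code stores a file of size $B$ on $n$ nodes, each of capacity $\alpha$. Any $k$ nodes determine the file. A failed node can be rebuilt from any $d$ others, called helper nodes, each of which sends a message of size at most $\beta>0$. Here $k\le d\le n-1$. Repair is *exact* if the rebuilt node holds the very data that was lost. It is *functional* if it only preserves the two properties above.

### B. The Storage-Repair Bandwidth Tradeoff

Under either notion of repair, the file size is at most the right-hand side of

$$
B=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}, \tag{1}
$$

and functional repair can attain this value [1]. A code *lies on the tradeoff* if (1) holds and $d-k+1\le\alpha/\beta\le d$. The two ends of this range are the minimum storage regenerating (MSR) point and the minimum bandwidth regenerating (MBR) point. All other points are *interior*.

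### C. Summary of the Result

Shah et al. [2, Theorems 6 and 7] showed that for $k\ge3$, no exact-repair code lies on the tradeoff with

$$
d-k+1+\frac{1}{d-k+2}\;<\;\frac{\alpha}{\beta}\;<\;d. \tag{2}
$$

They write $\alpha=(d-p)\beta-\theta$ with $p$ an integer and $0\le\theta<\beta$. Their theorems exclude every interior point, unless $k=2$, or $p=k-2$ and $\theta\ge\frac{d-p-1}{d-p}\beta$. The excluded points are precisely those with $k\geq 3$ satisfying (2).

We prove this result by examining the message $U$ that one node $x$ sends to repair another node $y$. Fix a suitable set of nodes containing $y$. Each further node reveals a definite amount about $U$. These amounts add up, because the further nodes act on $x$ through independent repair messages. But their total cannot exceed $\beta$.

This also explains the constant in (2). Next to the MSR point, each of $d-k+2$ nodes reveals $\alpha-(d-k+1)\beta$ about the same message.

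### D. Organization

Section II reviews earlier proofs and identifies what is taken from them. Section III contains the proof, which assumes only the basic properties of entropy. Section IV concludes.

## II. Related Work

The proof in [2] develops five properties of codes lying on the tradeoff. Its central step, called helper node pooling, bounds the joint entropy of the messages that one helper sends to several failed nodes. Two such bounds are derived. They are then used in three separate arguments: for $\theta=0$, for $\theta\ne0$ with $p<k-2$, and for $\theta\neq0$ with $p=k-2$.

Tian [3] determined the exact-repair region for $[n,k,d]=[4,3,3]$, showing that the tradeoff cannot even be approached. Sasidharan, Senthoor and Kumar [4] (see also [5]) obtained such a gap throughout the range (2). They make both pooling bounds quantitative and sum them over trapezoidal arrays of repair messages, in four cases.

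Duursma [6] extended the arguments of [3] and [4] to two general families of outer bounds. From these he gives a short derivation of a gap for $d-k+\frac32<\alpha/\beta<d$, an interval smaller than (2) whenever $d>k$. Further outer bounds appear in [7], [8]. Recently, Tian [9] determined the whole exact-repair region for $k=d$ by means of conditional copies, which implies the theorem in that case. In the other direction, the cascade codes of Elyasi and Mohajer [10] attain an interior point near the MSR point, so some exceptional region is unavoidable.

The present proof borrows the following.

- Lemma 1 is the equality case of the cut-set bound, found in [2, Lemma 3 and Property 2].
- A tightness argument like (4) appears in the proof of Property 3 of [2], and the estimate (7) appears in the proofs of Properties 4 and 5.
- A message between two repaired nodes also plays a special role in the $[4,3,3]$ argument of [3], as recast in [6].

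What appears to be new is Lemma 2, together with its application to a single message. This step replaces the pooling bounds, the summation over arrays of messages, and the separate arguments for different parts of the tradeoff.

## III. Non-existence of Exact-Repair Codes at the Interior Points

### A. Notation

Keep $d+1$ nodes of an exact-repair code and discard the rest, so that each node is repaired by the other $d$. Let $W_i$ be the content of node $i$, and let $S_i^j$ be the message that node $i$ sends to repair node $j$. For a set $\mathcal A$ of nodes, write $W_{\mathcal A}=(W_i)_{i\in\mathcal A}$, and similarly for other indexed variables. The definition of the code gives the following.

- $H(W_i)\le\alpha$ and $H(S_i^j)\le\beta$.
- $S_i^j$ is a function of $W_i$, and $W_j$ is a function of the $d$ messages sent to $j$.
- Any $k$ nodes have joint entropy at least $B$.

No linearity or symmetry is assumed.

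### B. Properties of Exact-Repair Codes on the Tradeoff

In both lemmas the code is assumed to satisfy (1).

*Lemma 1 (Entropy of a node given other nodes):* If $|\mathcal A|<k$ and $x\notin\mathcal A$, then

$$
H(W_x\mid W_{\mathcal A})=\min\{\alpha,(d-|\mathcal A|)\beta\}.
$$

*Proof:* The left side is at most the right side, since $H(W_x)\le\alpha$ and $W_{\mathcal A}$ supplies all but $d-|\mathcal A|$ of the messages that repair $x$. Now list $k$ nodes, beginning with those of $\mathcal A$ and then $x$, and expand their joint entropy by the chain rule. Each term is at most the corresponding term of (1), while the sum is at least $B$. Hence every term meets its bound. ∎

*Lemma 2 (Information about a node adds up):* Let $t$ be an integer with $d-k+1\le t\le d-2$ and $t\beta\le\alpha$. Partition the nodes into a single node $x$, a set $\mathcal A$ of size $d-t-1$, and a set $\mathcal M$ of size $t+1$. Then every function $U$ of $W_x$ satisfies

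$$
\sum_{m\in\mathcal M}I(U;W_m\mid W_{\mathcal A})\le H(U\mid W_{\mathcal A}). \tag{3}
$$

*Proof:* Put $X_m=S_m^x$. The variables $W_{\mathcal A}$ and $X_{\mathcal M}$ together determine $W_x$. For each $m\in\mathcal M$, Lemma 1 therefore gives

$$
t\beta=H(W_x\mid W_{\mathcal A},W_m)\le H(X_{\mathcal M\setminus m}\mid W_{\mathcal A},W_m)\le H(X_{\mathcal M\setminus m}\mid W_{\mathcal A})\le t\beta. \tag{4}
$$

Thus, given $W_{\mathcal A}$, the content $W_m$ is independent of the other messages $X_{\mathcal M\setminus m}$. Since $X_m$ is a function of $W_m$, this has two consequences, both conditional on $W_{\mathcal A}$:

1. The variable $U$, being a function of $X_m$ and $X_{\mathcal M\setminus m}$, depends on $W_m$ only through $X_m$.
2. The messages $X_m$, $m\in\mathcal M$, are mutually independent.

Using these in turn, and writing $X_{<m}$ for the messages that precede $X_m$ in a fixed order of $\mathcal M$, we obtain

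$$
\sum_m I(U;W_m\mid W_{\mathcal A})=\sum_m I(U;X_m\mid W_{\mathcal A})\le\sum_m I(U;X_m\mid W_{\mathcal A},X_{<m}).
$$

By the chain rule, the last sum equals $I(U;X_{\mathcal M}\mid W_{\mathcal A})$, which is at most $H(U\mid W_{\mathcal A})$. ∎

### C. The Non-existence Proof

*Theorem 3 (Shah et al. [2]):* Let $3\le k\le d\le n-1$. No exact-repair code satisfies both (1) and (2).

*Proof:* Suppose that such a code exists. The intervals $\left(t+\frac1{t+1},\,t+2\right)$, for $t=d-k+1,\dots,d-2$, overlap consecutively and cover the range (2). So for one such $t$,

$$
t+\frac1{t+1}<\frac\alpha\beta<t+2. \tag{5}
$$

Take $x,\mathcal A,\mathcal M$ as in Lemma 2, choose a node $y\in\mathcal A$, and set

$$
U=S_x^y,\qquad b=\min\{\alpha,(t+1)\beta\}.
$$

We bound what $\mathcal A$ knows about $U$, first alone and then with one more node. Since $U$ is a function of $W_x$, Lemma 1 gives

$$
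I(U;W_{\mathcal A})\le I(W_x;W_{\mathcal A})\le\alpha-b. \tag{6}
$$

For $m\in\mathcal M$, let $\mathcal A'$ be the set $\mathcal A$ with $y$ replaced by $m$. Then

$$
I(U;W_{\mathcal A},W_m)\ge I(U;W_y\mid W_{\mathcal A'})=H(W_y\mid W_{\mathcal A'})-H(W_y\mid W_{\mathcal A'},U)\ge b-t\beta, \tag{7}
$$

where the first entropy equals $b$ by Lemma 1, and the second is at most $t\beta$ because $W_{\mathcal A'}$ and $U$ supply all but $t$ of the messages that repair $y$.

Now Lemma 2, followed by (6) and (7), gives

$$
\begin{aligned}
\beta\ \ge\ H(U)\ &\ge\ I(U;W_{\mathcal A})+\sum_{m\in\mathcal M}I(U;W_m\mid W_{\mathcal A})\\
&=\ \sum_{m\in\mathcal M}I(U;W_{\mathcal A},W_m)-t\,I(U;W_{\mathcal A})\\
&\ge\ (t+1)(b-t\beta)-t(\alpha-b).
\end{aligned} \tag{8}
$$

If $b=\alpha$, this says that $\alpha/\beta\le t+\frac1{t+1}$. If $b=(t+1)\beta$, it says that $\alpha/\beta\ge t+2$. Either contradicts (5). ∎

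The proof is complete. The remarks below are not needed for it.

*Remark 1 (The end points):* Neither inequality in (2) can be made non-strict in general. The MBR point is attained by the repair-by-transfer codes of [2]. The $[4,3,3]$ code of [3], with $(\alpha,\beta,B)=(3,2,8)$, lies on the tradeoff at the left end of (2). For both, (8) holds with equality.

*Remark 2 (Only $k$ nodes repaired exactly):* It is noted in [2, Remark 5] that the theorem persists when only $k$ specified nodes must be repaired exactly within the given bandwidth. The proof above covers this. Keep those $k$ nodes among the $d+1$, and choose $\mathcal A$ and $x$ from them. Each use of Lemma 1 then involves at most one other node, namely $m$, and only in the conditioning. List $m$ first in the chain rule, where only $H(W_m)\le\alpha$ is needed, and complete the list from the specified nodes.

*Remark 3 (A non-vanishing gap):* The same steps recover a gap of the kind found in [3], [4], with a constant that is not optimal. Assume (5), and let $B$ fall short of the right side of (1) by $\Delta$. The proof of Lemma 1 shows that its formula then holds with a loss of at most $\Delta$. Hence (4) gives $I(W_m;X_{\mathcal M\setminus m}\mid W_{\mathcal A})\le\Delta$. With every term conditioned on $W_{\mathcal A}$,

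$$
\begin{aligned}
I(U;W_m)&\le I(X_{<m};W_m)+I(U;X_m\mid X_{<m})+I(U;W_m\mid X_{<m},X_m)\\
&\le I(X_{<m};W_m)+I(U;X_m\mid X_{<m})+I(X_{>m};W_m\mid X_{<m})\\
&\le I(U;X_m\mid X_{<m})+\Delta .
\end{aligned}
$$

So (3) weakens by at most $(t+1)\Delta$, while (6) and (7) each weaken by at most $\Delta$. Inequality (8) becomes

$$
(3t+2)\,\Delta\ \ge\ (t+1)(b-t\beta)-t(\alpha-b)-\beta .
$$

For a fixed ratio $\alpha/\beta$ satisfying (5), the right side is a positive multiple of $\beta$.

## IV. Conclusion

The non-achievability theorem of Shah et al. follows from counting the information in one repair message. Equality in the cut-set bound makes the contributions of different nodes to that message additive, and throughout the range (2) these contributions total more than the message can hold.
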